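\documentclass[11pt,fleqn]{article}

\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[hyperfootnotes=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cover}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\nerve}{X_\bullet^\cover}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Cart}{\mathsf{Sh}^{\mathrm{cart}}(\nerve)}
\newcommand{\CCoh}{\mathsf{CCoh}(X)}
\newcommand{\GreenConn}{\underline{\mathsf{Green}}_{\nabla,0}(\nerve)}
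\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Green complexes without twisting cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    In ``Simplicial Chern-Weil theory for coherent analytic sheaves, part~I'', T.~Hosgood identifies the $(\infty,1)$-category of bounded complexes with coherent cohomology on a complex manifold with a homotopy colimit of categories of Green complexes carrying simplicial connections generated in degree zero.
    We give a short proof of this equivalence, including a proof of its main input, Green's resolution.
    The resolution is built from mapping cylinders and descent is checked on stalks, so that neither twisting cochains nor model categories are needed.
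    We also show that the accompanying assertion that such connections are \emph{admissible}, on which the equivalence does not depend, is false as stated.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

A coherent sheaf on a complex manifold need not have a global resolution by vector bundles \cite{Voi02}.
Green \cite{Gre80} (see also \cite{TT86}) found a substitute on the \v{C}ech nerve of a Stein cover: there is a resolution over each finite intersection, and passing to a smaller intersection only adds complexes of the form $N\xrightarrow{\id}N$.
Local connections on such a \emph{Green complex} can be averaged over simplices, and their curvatures give Chern classes.
Hosgood showed that this construction accounts for the whole derived category.
His main equivalence \cite[Corollary~4.40]{Hos20a} is
\begin{equation}\label{eq:main}
    \hocolim_\cover\LL\GreenConn\simeq\LL\CCoh,
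\end{equation}
with Green complexes carrying simplicial connections generated in degree zero on the left, and bounded complexes with coherent cohomology on the right.

The proof in \cite{Hos20a} has three substantial ingredients.
Local resolutions are first assembled into a twisting cochain, by \cite{OTT85} or \cite{Wei16}.
The twisting cochain is then made strict by Green's theorem, extended from sheaves to complexes.
Both of these steps are quoted there.
Finally, sheaves on the nerve are compared with sheaves on the manifold through a derived Quillen adjunction and the totalisation of a Reedy fibrant cosimplicial object.
The later works on Green complexes known to us \cite{HZ23,KLW24} also start from twisting cochains or from Green's theorem.

\bigskip

There is a second tradition of resolving sheaves on a nerve, in which free generators are attached one simplex at a time.
It goes back to Forster--Knorr and Flenner, is set out by Buchweitz and Flenner in \cite[\S2]{BF03}, and appears for schemes, as a cofibrant replacement, in the work of Meazzini \cite[\S3]{Mea18}.
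These resolutions are easy to construct, but their length grows with the dimension of the simplex, and they do not come with Green's splittings.
Our main observation, which we have not seen elsewhere, is that the splittings exist automatically.
Once they are there, one can truncate the resolution to its original length and add a few trivial summands to obtain a Green complex.

\subsection{Purpose and overview}

This paper proves \eqref{eq:main} for every paracompact complex manifold, using no result from \cite{Hos20a}, from \cite{Gre80}, or from the theory of twisting cochains.
There are two simplifications.
\begin{enumerate}
    \item One elementary construction (Theorem~\ref{thm:green}) replaces both the existence of twisting cochains and their strictification.
    \item The \v{C}ech complex of a \emph{closed} shrinking of the cover is an exact functor, and it inverts the pullback to the nerve (Theorem~\ref{thm:descent}). No functor has to be derived.
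\end{enumerate}

Section~\ref{sec:prelim} contains the definitions and the construction of Green's resolution.
Section~\ref{sec:coherent} proves descent and deduces the equivalence without connections.
Section~\ref{sec:connections} adds the connections, and ends with \eqref{eq:main} as Corollary~\ref{cor:main}.

A second principal statement, \cite[Theorem~4.29]{Hos20a}, asserts that simplicial connections generated in degree zero exist on Green complexes and that they are admissible.
Only existence plays a part in \eqref{eq:main}.
We prove it in Lemma~\ref{lem:connections}, making explicit a compatibility between the splittings that our resolution satisfies.
We do not prove admissibility, because it is false as stated.
Section~\ref{sec:admissibility}, which can be skipped, gives two counterexamples, and checks that the Chern character forms glue all the same.

\section{Preliminaries}\label{sec:prelim}

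We fix a paracompact complex manifold $X$ of dimension $n$.
A \define{cover} is a locally finite family $\cover=(U_v)_{v\in I}$ of non-empty Stein open sets with union $X$.
Finite intersections of the $U_v$ are then Stein, and every open covering of $X$ is refined by a cover.

From complex analysis we use three classical theorems \cite{GR65}.
The sheaf $\OO_X$ is coherent (Oka).
Coherent sheaves on a Stein manifold have no higher cohomology (Cartan's Theorem~B).
Near any point, a coherent sheaf has a resolution of length at most $n$ by free sheaves of finite rank (the syzygy theorem).

\subsection{Conventions and notation}

Sheaves are sheaves of $\OO$-modules, complexes are cochain complexes, and a vector bundle is a locally free sheaf of finite rank.
Restrictions to smaller open sets are usually left out of the notation.

A \define{simplex} is a tuple $\alpha=(\alpha_0,\ldots,\alpha_p)$ of indices, possibly with repetitions, such that $U_\alpha=\bigcap_iU_{\alpha_i}$ is non-empty.
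A morphism $\beta\to\alpha$ is an order-preserving map $\theta\colon[q]\to[p]$ with $\beta=\alpha\circ\theta$.
When $\theta$ is injective we call it a \define{face}, and write $\beta\leq\alpha$.

A \define{complex on the nerve} $\nerve$ consists of a complex $E_\alpha$ on each $U_\alpha$, together with functorial \define{structure maps} $E_\beta|U_\alpha\to E_\alpha$ for the morphisms $\beta\to\alpha$.
It is \define{cartesian} if the structure maps are quasi-isomorphisms, and \define{bounded} if all the $E_\alpha$ lie in one finite range of degrees.
A morphism $E\to E'$ is a quasi-isomorphism if every $E_\alpha\to E'_\alpha$ is one.
A complex $F$ on $X$ gives the cartesian complex $(i^*F)_\alpha=F|U_\alpha$.
Ranks of vector bundles may vary from simplex to simplex, as they do in Green's example \cite[Example~2.23]{Hos20a}.

\subsection{Green complexes}

\begin{definition}
    A complex is \define{elementary} in a given family of vector bundles if it is a finite direct sum of shifts of complexes $N\xrightarrow{\id}N$, with each $N$ in the family.
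    We call these summands its \define{blocks}.
\end{definition}

\begin{definition}[{\cite[Definition~2.18]{Hos20a}}]\label{def:green}
    Let $E$ be a bounded complex of vector bundles on the nerve.
    A \define{Green structure} on $E$ consists of
    \begin{enumerate}[(a)]
        \item for each face $\beta\leq\alpha$, a complex $L_{\alpha,\beta}$ on $U_\alpha$, elementary in the terms of $E_{\alpha_0},\ldots,E_{\alpha_p}$, and an isomorphism $E_\beta\oplus L_{\alpha,\beta}\cong E_\alpha$ extending the structure map;
        \item for each $\gamma\leq\beta\leq\alpha$, an isomorphism $L_{\alpha,\gamma}\cong L_{\beta,\gamma}\oplus L_{\alpha,\beta}$ such that the resulting diagram commutes:
        \[
            \begin{tikzcd}
                E_\beta \ar[r] & E_\alpha \ar[r] & L_{\alpha,\beta}
            \\  E_\gamma\oplus L_{\beta,\gamma} \ar[r] \ar[u,"\wr"]
                & E_\gamma\oplus L_{\alpha,\gamma} \ar[r] \ar[u,"\wr"]
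                & L_{\alpha,\beta}. \ar[u,"\id"]
            \end{tikzcd}
        \]
    \end{enumerate}
    A \define{Green complex} is a complex admitting a Green structure.
\end{definition}

We call a Green structure \define{blockwise} if each map $L_{\beta,\gamma}\to L_{\alpha,\gamma}$ is the inclusion of some of the blocks.

Green complexes are cartesian.
Indeed, faces give quasi-isomorphisms by (a), and for any morphism $\beta\to\alpha$ both $\beta_0\to\beta$ and the composite $\beta_0\to\alpha$ are faces.

\subsection{Green's resolution}

\begin{lemma}\label{lem:hom}
    On a Stein open set $U$, let $P$ be a bounded complex of vector bundles, and let $M$ be an exact, bounded below complex, each term of which is the sum of a vector bundle and a flabby sheaf.
    Then the complex $\Hom_U^\bullet(P,M)$ is exact.

    \begin{proof}
        Filtering $P$ by degree, we may assume that it is a single bundle.
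        Then $P^\vee\otimes M$ is exact and bounded below.
        Its terms have no higher cohomology on $U$, by Theorem~B and because flabbiness is a local property.
        So its complex of global sections is exact.
    \end{proof}
\end{lemma}

\begin{theorem}[Green's resolution]\label{thm:green}
    Let $K$ be a complex of flabby sheaves on $X$ that vanishes in degrees less than $m$.
    Suppose given, for each $v\in I$, a complex $V_v$ of vector bundles on $U_v$ in degrees $[m,b]$, and a quasi-isomorphism $\phi_v\colon V_v\to K|U_v$.
    Then there is a quasi-isomorphism $E\to i^*K$, where $E$ lies in degrees $[m,b]$, has a blockwise Green structure, and satisfies $E_v=V_v$.

    \begin{proof}
        Let $\mu,\rho,\sigma,\tau$ range over the non-empty finite \emph{subsets} of $I$ whose open sets have a common point.
        Write $\mathcal{S}_\sigma$ for the class of bundles on $U_\sigma$ that are isomorphic to a finite direct sum of bundles $V_v^j$ with $v\in\sigma$.

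        \medskip\noindent\emph{Step 1: mapping cylinders.}
        By induction on the size of $\sigma$, we construct a bounded graded bundle $G_\sigma$ with terms in $\mathcal{S}_\sigma$ and in degrees at most $b$, a differential on
        \[
            P_\sigma=\bigoplus_{\tau\subseteq\sigma}G_\tau|U_\sigma,
        \]
        and a quasi-isomorphism $\phi_\sigma\colon P_\sigma\to K|U_\sigma$.
        The differential and the map are to extend those of $P_\tau$ for all $\tau\subseteq\sigma$.
        We start with $G_{\{v\}}=V_v$.

        For larger $\sigma$, the data already chosen make $R=\bigoplus_{\tau\subsetneq\sigma}G_\tau$ into a complex with a chain map $g\colon R\to K$.
        Pick $v\in\sigma$.
        By Lemma~\ref{lem:hom} for the cone of $\phi_v$, the map $\Hom^\bullet(R,V_v)\to\Hom^\bullet(R,K)$ over $U_\sigma$ is a quasi-isomorphism.
        So $g-\phi_vf=dh+hd$ for some chain map $f\colon R\to V_v$ and some homotopy $h$.
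        Put $G_\sigma=R[1]\oplus V_v$, and on $P_\sigma=R\oplus R[1]\oplus V_v$ set
        \begin{align*}
            d(x,x',y)&=(dx+x',\,-dx',\,dy-fx'),
        \\  \phi_\sigma(x,x',y)&=gx+hx'+\phi_vy.
        \end{align*}
        This is the mapping cylinder of $f$, and $\phi_\sigma$ is a chain map extending $g$.
        The last summand $V_v$ is a subcomplex whose quotient is the cone of $\id_R$, so $\phi_\sigma$ is a quasi-isomorphism.
        It follows that every inclusion $P_\tau\subseteq P_\sigma$ is a quasi-isomorphism too.

        \medskip\noindent\emph{Step 2: splitting.}
        Fix $\mu$.
        We claim that there are contractible subcomplexes $C_{\mu,\rho}\subseteq P_\rho$, for $\rho\supsetneq\mu$, with terms in $\mathcal{S}_\rho$, such that
        \begin{equation}\label{eq:split}
            P_\sigma=P_\mu\oplus\bigoplus_{\mu\subsetneq\rho\subseteq\sigma}C_{\mu,\rho}
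            \qquad\text{for all }\sigma\supseteq\mu.
        \end{equation}
        As graded bundles, this holds with $H_\rho=\bigoplus_{\tau\cup\mu=\rho}G_\tau$ in place of $C_{\mu,\rho}$.
        In particular $P_\rho=B_\rho\oplus H_\rho$, where
        \[
            B_\rho=P_\mu\oplus\bigoplus_{\mu\subsetneq\rho'\subsetneq\rho}H_{\rho'}
            =\sum_{\mu\subseteq\rho'\subsetneq\rho}P_{\rho'}
        \]
        is a subcomplex.
        Any other complement of $B_\rho$ in $P_\rho$ is the graph of a map $H_\rho\to B_\rho$.
        Replacing the $H_\rho$ by such complements is a unitriangular change, so it preserves all of these direct sum decompositions.
        It is therefore enough to find a contractible subcomplex $C_{\mu,\rho}$ complementary to $B_\rho$, and we do so by induction on $\rho$.

        By the inductive hypothesis, $B_\rho$ is the direct sum of $P_\mu$ and contractible complexes.
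        As $P_\mu\subseteq P_\rho$ is a quasi-isomorphism, $Q=P_\rho/B_\rho$ is an exact bounded complex of vector bundles.
        Lemma~\ref{lem:hom} gives a homotopy $k$ on $Q$ with $dk+kd=\id$.
        If $s\colon Q\cong H_\rho\subseteq P_\rho$ is the graded section of the projection, then $dsk+skd$ is a section that commutes with $d$.
        We take its image as $C_{\mu,\rho}$.

        \medskip\noindent\emph{Step 3: truncating and stabilising.}
        For a complex $P$, write $\overline{P}$ for its quotient $0\to\Coker d^{m-1}\to P^{m+1}\to\cdots$.
        This functor is additive and commutes with restriction, so it preserves \eqref{eq:split}.
        For a bundle $N$, write $\langle N\rangle_j$ for the complex $N\xrightarrow{\id}N$ in degrees $j-1$ and $j$.

        Let $Z^j$ be the cycles of $C=C_{\mu,\rho}$.
        Since $C$ is contractible, $C\cong\bigoplus_{j\leq b}\langle Z^j\rangle_j$, and so $\overline{C}\cong\bigoplus_{m<j\leq b}\langle Z^j\rangle_j$.
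        The bundle $N^j_{\mu,\rho}=C^{j+1}\oplus C^{j+3}\oplus\cdots$ lies in $\mathcal{S}_\rho$, and so does
        \begin{equation}\label{eq:stable}
            Z^j\oplus N^j_{\mu,\rho}\cong\bigoplus_{l\geq j}Z^l\cong C^j\oplus C^{j+2}\oplus\cdots.
        \end{equation}
        Now define
        \begin{gather*}
            D_\rho=\bigoplus_{\mu\subsetneq\rho}\ \bigoplus_{m<j\leq b}\langle N^j_{\mu,\rho}\rangle_j,
        \\  E_\sigma=\overline{P_\sigma}\oplus\bigoplus_{\tau\subseteq\sigma}D_\tau,
            \qquad
            A_{\mu,\rho}=\overline{C_{\mu,\rho}}\oplus\bigoplus_{\tau\cup\mu=\rho}D_\tau.
        \end{gather*}
        Then $E_{\{v\}}=V_v$, and \eqref{eq:split} gives decompositions, natural in $\sigma\supseteq\mu$,
        \begin{equation}\label{eq:green}
            E_\sigma=E_\mu\oplus\bigoplus_{\mu\subsetneq\rho\subseteq\sigma}A_{\mu,\rho}.
        \end{equation}
        The sum defining $A_{\mu,\rho}$ includes $D_\rho$.
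        By \eqref{eq:stable}, $A_{\mu,\rho}$ is thus isomorphic to a complex that is elementary in the $V_v^j$ with $v\in\rho$, and we fix one such isomorphism.

        Taking $\mu=\{v\}$ in \eqref{eq:green} shows that $E_\sigma$ is a complex of vector bundles in degrees $[m,b]$, and that $V_v\to E_\sigma$ is a quasi-isomorphism.
        Since $K$ vanishes below degree $m$, the map $\phi_\sigma$ factors through $\overline{P_\sigma}$, and we extend it by zero on the $D_\tau$.
        The resulting maps $E_\sigma\to K$ are compatible with one another, and they are quasi-isomorphisms because they extend $\phi_v$.

        \medskip\noindent\emph{Step 4: the Green structure.}
        Let $|\alpha|$ be the set of entries of a simplex $\alpha$.
        A morphism $\beta\to\alpha$ gives an inclusion $|\beta|\subseteq|\alpha|$, so $E_\alpha=E_{|\alpha|}$ defines a complex on the nerve.
        Put
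        \[
            L_{\alpha,\beta}=\bigoplus_{|\beta|\subsetneq\rho\subseteq|\alpha|}A_{|\beta|,\rho}.
        \]
        Then \eqref{eq:green} is part (a) of Definition~\ref{def:green}.
        For $\gamma\leq\beta\leq\alpha$ we have $L_{\alpha,\gamma}=L_{\beta,\gamma}\oplus M$, where $M$ collects the summands with $\rho\not\subseteq|\beta|$.
        By the naturality of \eqref{eq:green}, the left square in (b) commutes and $E_\alpha=E_\beta\oplus M$.
        So the projection $E_\alpha\to L_{\alpha,\beta}$ restricts to an isomorphism $M\cong L_{\alpha,\beta}$, and with this choice the right square commutes as well.
        The structure is blockwise by construction.
    \end{proof}
\end{theorem}

\begin{remark}
    If $K$ is a flabby resolution of a coherent sheaf $\mathcal{F}$ and $b=0$, then $E\to i^*K$ lands in $i^*\mathcal{F}$, and we recover the resolution of \cite[\S1.4]{Gre80} as stated in \cite[Theorem~2.17]{Hos20a}.
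    The individual devices above are familiar.
    Step~1 is a version of the resolutions in \cite{BF03,Mea18}.
    The exactness of $Q$ in Step~2 is an instance of the description of trivial Reedy cofibrations by latching maps \cite[Theorem~15.3.15]{Hir03}.
    The isomorphism \eqref{eq:stable} is the usual reason why the cycles of a contractible complex are stably free, as in the theory of Whitehead torsion.
\end{remark}

\section{Coherent sheaves}\label{sec:coherent}

\subsection{Homotopical categories}

\begin{definition}\label{def:categories}
    Let $\Sh(X)$ and $\Sh(\nerve)$ be the categories of all complexes on $X$ and on the nerve, and let $\LL\Sh(X)$ and $\LL\Sh(\nerve)$ be their $(\infty,1)$-categorical localisations at the quasi-isomorphisms.
    If a category $\mathcal{C}$ comes with a fully faithful functor to $\Sh(X)$ or $\Sh(\nerve)$, then $\LL\mathcal{C}$ means the full sub-$(\infty,1)$-category of the corresponding localisation spanned by the objects of $\mathcal{C}$, and by those equivalent to them.
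    This, rather than the localisation of $\mathcal{C}$ on its own, is the meaning fixed in \cite[Remark~3.4]{Hos20a}.

    We write $\CCoh\subset\Sh(X)$ for the bounded complexes with coherent cohomology, and $\Cart\subset\Sh(\nerve)$ for the cartesian complexes.
\end{definition}

\begin{definition}
    A \define{refinement} $\cover\to\cover'$ is a map $\lambda\colon I'\to I$ of index sets with $U'_w\subseteq U_{\lambda(w)}$.
    It acts on complexes on the nerve by $(\lambda^*E)_\alpha=E_{\lambda\alpha}|U'_\alpha$.
    We take $\hocolim_\cover$ over the category of covers and refinements.
    This category is essentially small, and it has binary coproducts, given by the non-empty intersections $U_v\cap U'_w$.
\end{definition}

The next statement is a form of cohomological descent; compare \cite[Proposition~2.28]{BF03} and \cite[Corollary~3.17]{Hos20a}.
The proof combines the \v{C}ech resolution for closed coverings \cite[II.5.2]{God58} with the usual device of concatenating simplices.

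\begin{theorem}\label{thm:descent}
    For every cover, $i^*\colon\LL\Sh(X)\to\LL\Cart$ is an equivalence.

    \begin{proof}
        Choose sets $Y_v\subseteq U_v$ that are closed in $X$ and still cover it, and put $Y_\sigma=\bigcap_{v\in\sigma}Y_v$.
        Order $I$ totally, and regard a finite subset $\sigma$ as an increasing tuple.
        For a sheaf $M$ on $U_\sigma$, let $M_{Y_\sigma}$ be the direct image on $X$ of its topological restriction to $Y_\sigma$.
        This is an $\OO_X$-module with stalk $M_x$ at $x\in Y_\sigma$, and stalk zero elsewhere.
        For a complex $E$ on the nerve, define
        \[
            T(E)=\Tot\Big(\bigoplus_{\#\sigma=1}(E_\sigma)_{Y_\sigma}\to\bigoplus_{\#\sigma=2}(E_\sigma)_{Y_\sigma}\to\cdots\Big),
        \]
        where the sums are locally finite and the arrows are the alternating sums of the structure maps.
        The stalk at $x$ involves only the subsets of the finite, non-empty set $S_x=\{v\mid x\in Y_v\}$.
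        This has two consequences.
        \begin{enumerate}[(i)]
            \item The functor $T$ preserves quasi-isomorphisms, since each stalk is the total complex of a double complex with finitely many columns.
            \item The augmentation $F\to T(i^*F)$ is a quasi-isomorphism, since $T(i^*F)_x$ is $F_x$ tensored with the cochain complex of the simplex with vertex set $S_x$.
        \end{enumerate}

        Let $T_\alpha$ be the same construction on $U_\alpha$, using the sets $Y_v\cap U_\alpha\subseteq U_v\cap U_\alpha$; it also satisfies (i) and (ii).
        Write $\alpha\sigma$ for the concatenation of two tuples.
        The faces $\sigma\leq\alpha\sigma$ and $\alpha\leq\alpha\sigma$ give maps
        \[
            T(E)|U_\alpha=T_\alpha(\sigma\mapsto E_\sigma)
            \longrightarrow T_\alpha(\sigma\mapsto E_{\alpha\sigma})
            \longleftarrow T_\alpha(\sigma\mapsto E_\alpha)
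            \longleftarrow E_\alpha.
        \]
        A morphism $\beta\to\alpha$ induces morphisms $\beta\sigma\to\alpha\sigma$, compatibly with these faces and with inclusions of subsets $\sigma$.
        So we have a zig-zag of complexes on the nerve from $i^*T(E)$ to $E$, natural in $E$.
        When $E$ is cartesian, the first two arrows are quasi-isomorphisms by (i), and the third is one by (ii).

        As $i^*$ and $T$ preserve quasi-isomorphisms, they pass to the localisations, together with the natural transformations above.
        There $Ti^*\simeq\id$ by (ii), and $i^*T\simeq\id$ on $\LL\Cart$ by the zig-zag.
    \end{proof}
\end{theorem}

\subsection{Equivalences}

The following standard lemma supplies the input for Theorem~\ref{thm:green}.

\begin{lemma}\label{lem:local}
    Let $a\leq b$, and let $K$ be a complex on $X$ that vanishes below degree $a$ and has coherent cohomology, zero above degree $b$.
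    Then, near each point, there is a quasi-isomorphism $\phi\colon V\to K$, where $V$ is a complex of free sheaves of finite rank in degrees $[a-n-1,b]$.

    \begin{proof}
        We shrink a neighbourhood of the point finitely many times.
        For $k=b+1,b,\ldots,a$, we construct $\phi\colon V\to K$ with $V$ in degrees $[k,b]$, such that its cone $M$ is exact in degrees at least $k$.
        Here $M^j=V^{j+1}\oplus K^j$ and $d(y,z)=(-dy,\phi y+dz)$.
        Start with $V=0$.
        The cohomology of $M$ is coherent, by the long exact sequence, so $\HH^{k-1}(M)$ is generated near the point by finitely many cycles $(y_l,z_l)$.
        To pass from $k$ to $k-1$, adjoin to $V$ free generators $e_l$ of degree $k-1$, with $de_l=-y_l$ and $\phi e_l=z_l$.

        When $k=a$, the only cohomology left in $M$ is the coherent subsheaf $\HH^{a-1}(M)$ of $M^{a-1}=V^a$.
        Splice onto $V$ a free resolution of this subsheaf of length at most $n$, and extend $\phi$ by zero.
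        The cone is then exact.
    \end{proof}
\end{lemma}

We also need a variant of \cite[Lemma~3.19]{Hos20a} that allows several refinements between two given covers.

\begin{lemma}\label{lem:union}
    Let $J$ be an essentially small category with binary coproducts.
    Let an $(\infty,1)$-category $\mathcal{D}$ be the union of full subcategories $\mathcal{D}_j$, closed under equivalences, with $\mathcal{D}_j\subseteq\mathcal{D}_{j'}$ whenever there is an arrow $j\to j'$.
    Then $\hocolim_J\mathcal{D}_j\simeq\mathcal{D}$.

    \begin{proof}
        We view $(\infty,1)$-categories as complete Segal spaces \cite{Rez01}, which form a full subcategory of simplicial spaces.
        It then suffices to prove the claim for the spaces of chains of $k$ composable arrows, for each $k\geq0$.
        The space of chains in $\mathcal{D}_j$ is a union of components of the space of chains in $\mathcal{D}$.
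        So the part of the homotopy colimit over a component $W$ is $W\times|J_W|$, where $J_W\subseteq J$ is the full subcategory of those $j$ for which $W$ occurs.
        A chain has finitely many objects, so taking a coproduct gives some $j_0\in J_W$.
        The natural maps $j\to j\sqcup j_0\leftarrow j_0$ then contract $|J_W|$.
    \end{proof}
\end{lemma}

\begin{theorem}\label{thm:equivalence}
    For each cover, let $\mathcal{C}_\cover\subseteq\Cart$ be a full subcategory consisting of bounded complexes with coherent cohomology.
    Suppose that these subcategories are preserved by refinements, and contain every complex with a blockwise Green structure.
    Then
    \[
        \hocolim_\cover\LL\mathcal{C}_\cover\simeq\LL\CCoh.
    \]

    \begin{proof}
        Let $\mathcal{D}_\cover\subseteq\LL\Sh(X)$ be the full subcategory of those $F$ with $i^*F\in\LL\mathcal{C}_\cover$.
        The functors $i^*$ commute strictly with refinements.
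        By Theorem~\ref{thm:descent}, they identify the diagram of inclusions $\cover\mapsto\mathcal{D}_\cover$ with the diagram $\cover\mapsto\LL\mathcal{C}_\cover$.
        By Lemma~\ref{lem:union}, it remains to see that the union of the $\mathcal{D}_\cover$ is $\LL\CCoh$.

        If $i^*F\simeq E$ with $E\in\mathcal{C}_\cover$, then $\HH^j(F)|U_v\cong\HH^j(E_v)$.
        So $F$ has bounded coherent cohomology, and a truncation of it is an equivalent object of $\CCoh$.

        Conversely, let $F\in\CCoh$ lie in degrees $[a,b]$, and choose a flabby resolution $F\to K$ that vanishes below degree $a$.
        By Lemma~\ref{lem:local}, some cover satisfies the hypotheses of Theorem~\ref{thm:green} with $m=a-n-1$.
        That theorem gives quasi-isomorphisms $E\to i^*K\leftarrow i^*F$ with $E\in\mathcal{C}_\cover$.
    \end{proof}
\end{theorem}

\begin{remark}
    The theorem applies to Green complexes, and equally to the bounded cartesian complexes that are only locally quasi-isomorphic to Green complexes, which are also considered in \cite{Hos20a}.
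    It is insensitive to two changes of convention.
    First, one can index the subcategories $\mathcal{D}_\cover$ by the refinement preorder, as is done there, since Lemma~\ref{lem:union} applies to this preorder too.
    Second, one can admit only bounded complexes in the ambient categories of Definition~\ref{def:categories}.
    Indeed, $X$ has covering dimension $2n$, so the $Y_v$ can be chosen with $\#S_x\leq2n+1$, and then $T$ and the $T_\alpha$ preserve boundedness; and the maps from $E$ and $F$ to $K$ factor through the truncation of $K$ in degrees at most $b$.
\end{remark}

\section{Simplicial connections}\label{sec:connections}

\subsection{Being generated in degree zero}

Let $t_0,\ldots,t_p$ be the barycentric coordinates on the topological simplex $\Delta^p$.
Forms and connections on $U_\alpha\times\Delta^p$ are holomorphic along $U_\alpha$ and smooth along $\Delta^p$.
The next two definitions are those of \cite[Definitions~4.17 and~4.27]{Hos20a}; the construction in the second is due to Green.

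\begin{definition}
    Let $E$ be a complex of vector bundles on the nerve.
    A \define{simplicial connection} on $E$ is a choice, for every $p$-simplex $\alpha$, of a connection $\nabla_\alpha$ on each term of the pullback of $E_\alpha$ to $U_\alpha\times\Delta^p$.
    We require, for every face $\beta\leq\alpha$, with corresponding face $\Delta^q\subseteq\Delta^p$, that the structure map $E_\beta\to E_\alpha$ intertwine $\nabla_\beta$ and $\nabla_\alpha$ over $U_\alpha\times\Delta^q$.
\end{definition}

\begin{definition}
    Fix a Green structure on $E$ and a holomorphic connection on each $E_v^j$.
    Give every block $E_v^j\xrightarrow{\id}E_v^j$ this connection on both of its terms.
    For each vertex of $\alpha$, the decomposition $E_\alpha\cong E_{\alpha_i}\oplus L_{\alpha,\alpha_i}$ then defines a direct sum connection $\nabla_{\alpha,i}$.
    Pulling back to $U_\alpha\times\Delta^p$, we put
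    \begin{equation}\label{eq:barycentric}
        \nabla_\alpha=\sum_{i=0}^pt_i\nabla_{\alpha,i}.
    \end{equation}
    A simplicial connection that arises in this way is \define{generated in degree zero}.
\end{definition}

\begin{lemma}\label{lem:connections}
    For a blockwise Green structure, \eqref{eq:barycentric} is a simplicial connection, whatever the connections on the $E_v^j$.
    In particular, every complex with a blockwise Green structure carries a simplicial connection generated in degree zero.

    \begin{proof}
        Let $\theta\colon[q]\to[p]$ be a face $\beta\leq\alpha$.
        For each $i\in[q]$, the left square in Definition~\ref{def:green} identifies $E_\beta\to E_\alpha$ with
        \[
            E_{\beta_i}\oplus L_{\beta,\beta_i}\longrightarrow E_{\beta_i}\oplus L_{\alpha,\beta_i}.
        \]
        This is the sum of the identity and an inclusion of blocks, so it intertwines $\nabla_{\beta,i}$ and $\nabla_{\alpha,\theta(i)}$.
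        The other terms of \eqref{eq:barycentric} vanish on $\Delta^q$, which proves the first claim.
        For the second, the obstruction to a holomorphic connection on $E_v^j$ lies in $\HH^1(U_v,\Omega^1\otimes\mathcal{E}nd\,E_v^j)$, which is zero by Theorem~B.
    \end{proof}
\end{lemma}

This is the argument for existence in \cite[Theorem~4.29]{Hos20a}, which likewise relies on the maps $L_{\beta,\gamma}\to L_{\alpha,\gamma}$ respecting the direct sum connections.

\subsection{Admissibility}\label{sec:admissibility}

Nothing in this subsection is used in the proof of \eqref{eq:main}.
Write $\kappa_\alpha$ for the curvature of $\nabla_\alpha$.
In \cite[Definitions~4.13 and~4.21]{Hos20a}, a simplicial connection is called \define{admissible} if, at each point over a face $\beta\leq\alpha$ of codimension one and for each $\xi\in\bigwedge^2T_xX$, the map of fibres
\[
    E_\beta^j/\Ker\kappa_\beta(\xi)\longrightarrow E_\alpha^j/\Ker\kappa_\alpha(\xi)
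\]
is an isomorphism.

\begin{example}[A Green complex with no admissible connection]
    On the Stein manifold $X=(\mathbb{C}^*)^2$, the exponential sequence gives a line bundle $N$ with $c_1(N)\neq0$ in $\HH^2(X,\mathbb{C})$.
    It has no flat connection.
    The cover $\{X\}$ has one simplex in each dimension $p$, and on it we place $\bigoplus_{i=0}^p(N\xrightarrow{\id}N)$, with $\theta$ sending the $i$-th summand identically to the $\theta(i)$-th.
    The summands missed by each face form a blockwise Green structure.

    At an endpoint of $\Delta^1$, any simplicial connection gives a holomorphic connection on $N\oplus N$ that preserves one summand.
    Admissibility would make every $\Ker\kappa(\xi)$ surject onto the quotient $N$.
    The induced connection on $N$ would then be flat, which is impossible.
\end{example}

\begin{example}[Trivial bundles and trivial connections do not suffice]
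    Cover $\mathbb{C}^2$ by three Stein open sets $U_0,U_1,U_2$ with a common point.
    Let $E_\alpha=(H_\alpha\xrightarrow{\id}H_\alpha)$, where $H_\alpha$ is free on generators $e_v$ for $v\in|\alpha|$.
    As a basis for the complement of $H_\beta$ take the $e_v$ with $v\notin|\beta|$, with two exceptions: use $e_1-z_1e_0$ for $e_1$ when $|\beta|=\{0\}$, and $e_2-z_2e_1$ for $e_2$ when $|\beta|=\{1\}$.
    This is a blockwise Green structure.
    Starting from the trivial connections, \eqref{eq:barycentric} gives, on the face $t_2=0$ of $\alpha=(0,1,2)$,
    \[
        \nabla e_0=0,\qquad\nabla e_1=e_0\otimes t_0\,dz_1,\qquad\nabla e_2=e_1\otimes t_1\,dz_2.
    \]
    So $\kappa(\partial_{z_1}\wedge\partial_{z_2})$ is zero on $H_{(0,1)}$ but sends $e_2$ to $t_0t_1e_0$, and the connection is not admissible.
\end{example}

The purpose of admissibility in \cite{Hos20b} is to make characteristic forms agree across faces.
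For the Chern character of the whole complex this holds without it, by Green's argument \cite[Lemma~2.2]{Gre80}, which we recall.

\begin{lemma}
    For a simplicial connection generated in degree zero, the forms $\omega_\alpha=\sum_j(-1)^j\tr(\kappa_\alpha^k\,|\,E_\alpha^j)$ satisfy $\omega_\alpha=\omega_\beta$ on $U_\alpha\times\Delta^q$, for every face $\beta\leq\alpha$ and every $k\geq0$.

    \begin{proof}
        For each vertex $\alpha_i$ of the face, $\nabla_{\alpha,i}$ preserves $E_\beta$.
        The connection that it induces on $Q=E_\alpha/E_\beta$ is a quotient of the one on $L_{\alpha,\alpha_i}$, so it commutes with the differential.
        The same then holds for the connection induced by $\nabla_\alpha$ over $U_\alpha\times\Delta^q$.
        Now $Q\cong L_{\alpha,\beta}$ is elementary, so its cycles fit into exact sequences $0\to Z^j\to Q^j\to Z^{j+1}\to0$ of bundles with connection.
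        Traces are additive, so $\omega_\alpha-\omega_\beta=\sum_j(-1)^j\tr(\kappa^k\,|\,Q^j)$, and this sum telescopes to zero.
    \end{proof}
\end{lemma}

\subsection{Equivalences}

\begin{definition}[{\cite[Definitions~4.32 and~4.38]{Hos20a}}]
    An object of $\GreenConn$ is a Green complex together with a simplicial connection generated in degree zero.
    A morphism is any morphism of the underlying complexes on the nerve.
\end{definition}

\begin{corollary}\label{cor:main}
    For every paracompact complex manifold $X$, pullback to the nerve induces an equivalence of $(\infty,1)$-categories
    \[
        \hocolim_\cover\LL\GreenConn\simeq\LL\CCoh.
    \]

    \begin{proof}
        Green structures and the connections \eqref{eq:barycentric} pull back along refinements, and simplicial connections remain simplicial.
        Forgetting the connection is thus an equivalence, compatible with refinements, from $\GreenConn$ to the category $\mathcal{C}_\cover$ of Green complexes that admit a simplicial connection generated in degree zero.
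        These complexes are bounded and cartesian, and have coherent cohomology.
        By Lemma~\ref{lem:connections}, they include all complexes with a blockwise Green structure.
        So Theorem~\ref{thm:equivalence} applies.
    \end{proof}
\end{corollary}

\end{document}
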